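\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\ws}{\mathbf{w}}
\newcommand{\zs}{\mathbf{z}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\Up}{\Upsilon}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spin}{Spin}

\title{Link cobordisms and the Upsilon invariant of satellite knots}
\author{Claude}
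\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Upsilon invariant obeys Litherland's satellite formula up to a bounded error. If $P$ is a pattern of winding number $w$ and $\Upsilon_K$ is extended periodically, then $\Upsilon_{P(K)}(t)-\Upsilon_K(wt)$ is bounded independently of $K$ and $t$. For $(p,q)$-cables we give sharp bounds on all of $[0,2]$. Such bounds were known for $t$ within $2/p$ of an endpoint, and for L-space cables. The proof applies Zemke's grading formula for link cobordism maps to the trace of a surgery on the companion. We also show that $\Upsilon_K$ determines the growth of $V_0$ and $\nu^+$ on the multiples of $K$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose $P\subset S^1\times D^2$ is a pattern of winding number $w$. Write $P(K)$ for the satellite with companion $K$, and $O$ for the unknot. Litherland \cite{Lith} proved that the Levine--Tristram signatures satisfy
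\begin{equation}\label{eq:lith}
\sigma_{P(K)}(\omega)=\sigma_K(\omega^w)+\sigma_{P(O)}(\omega)
\end{equation}
for all but finitely many $\omega\in S^1$. The concordance invariants of knot Floer homology have no formula this simple. For $\tau$ and the $(p,q)$-cable $K_{p,q}$, the substitute is the inequality of Hedden \cite{Hed} and Van Cott \cite{VC},
\begin{equation}\label{eq:HVC}
p\tau(K)+\frac{(p-1)(q-1)}{2}\le \tau(K_{p,q})\le p\tau(K)+\frac{(p-1)(q+1)}{2}.
\end{equation}
Hom \cite{HomCable} showed that the exact value is governed by a second invariant, $\varepsilon(K)$. Roberts \cite{Rob} gave bounds for general patterns, and Eldridge \cite{Eld} recently gave formulas for braided ones.

Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} refined $\tau$ to a piecewise linear function $\Up_K\colon[0,2]\to\R$, which has many formal properties in common with the signature function. Chen \cite{Chen} extended Equation~\eqref{eq:HVC} to
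\begin{equation}\label{eq:chen}
\Up_K(pt)-\frac{(p-1)(q+1)}{2}\,t\le \Up_{K_{p,q}}(t)\le \Up_K(pt)-\frac{(p-1)(q-1)}{2}\,t\qquad\text{for } 0\le t\le \frac2p .
\end{equation}
See \cite{FPR} for applications to satellites. By symmetry, Equation~\eqref{eq:chen} also controls $t\ge 2-2/p$.

When $p\ge 3$, this leaves open the behavior of $\Up_{K_{p,q}}$ for $2/p<t<2-2/p$. That interval is most of the domain when $p$ is large, and it contains the value $t=1$, which bounds the nonorientable slice genus. Tange \cite{Tange} computed $\Up_{K_{p,q}}$ there when the cable is an L-space knot. For general companions, the immersed curve formula of Hanselman and Watson \cite{HW} works modulo $UV$, whereas $\Up$ involves the full complex. The method of Chen, Zemke and Zhou \cite{CZZ} computes the full complex of a cable from that of its companion. To our knowledge, no estimate in terms of $\Up_K$ was known on this interval.

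In this paper we settle the question, for all companions and all patterns. The main tool is an idea of Zemke \cite{ZemGr}. A knot cobordism in a negative definite 4-manifold induces one map for each $\Spin^c$ structure. Each map is an isomorphism once the variables are inverted, and its grading shift is given by a homological formula. Taking the best $\Spin^c$ structure gives a bound on $\Up$. Zemke used this for cobordisms from $S^3$ to $S^3$. We use it for a cobordism which starts at a surgery on the companion.

\subsection{A cabling inequality for all $t$}

We extend $\Up_K$ to a function on $\R$ of period $2$. This corresponds to the substitution $\omega\mapsto\omega^w$ in Equation~\eqref{eq:lith}. For coprime integers $p\ge 1$ and $q$, define
\begin{equation}\label{eq:Theta}
m_p(t):=\Up_{T_{p,p+1}}(t)\qquad\text{and}\qquad \Theta_{p,q}(t):=\Up_{T_{p,q+np}}(t)-n\cdot m_p(t),
\end{equation}
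where $n$ is any integer with $q+np>0$. The choice of $n$ does not matter, by \cite{FK} or Lemma~\ref{lem:cableL}. In particular, $\Theta_{p,q}=\Up_{T_{p,q}}$ when $q>0$.

\begin{thm}\label{thm:cable}
If $K$ is a knot in $S^3$, and $p\ge 1$ and $q$ are coprime, then for all $t\in[0,2]$,
\[
\Up_K(pt)-\Theta_{p,-q}(t)\le \Up_{K_{p,q}}(t)\le \Up_K(pt)+\Theta_{p,q}(t).
\]
In particular,
\begin{equation}\label{eq:simple}
\frac{q+1}{p}\cdot m_p(t)\le \Up_{K_{p,q}}(t)-\Up_K(pt)\le \frac{q-1}{p}\cdot m_p(t).
\end{equation}
\end{thm}

For $t\le 2/p$ we have $m_p(t)=-p(p-1)t/2$, so Equation~\eqref{eq:simple} specializes to Equation~\eqref{eq:chen}.

Theorem~\ref{thm:cable} is sharp in the following sense. The function $\Theta_{p,q}-\frac qp m_p$ depends only on $q$ modulo $p$. For the unknot, the upper bound is an equality for all $t$ when $q>0$, and the lower bound is an equality for all $t$ when $q<0$. Hence neither function of the residue class can be improved. Some error term is unavoidable, because $\Up_K$ does not determine $\varepsilon(K)$ \cite{HomEps}, and therefore does not determine $\Up_{K_{p,q}}$. Corollary~\ref{cor:exact} gives a condition under which the upper bound is an equality.

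At $t=1$ we obtain a cabling formula for $\upsilon(K):=\Up_K(1)$, and a bound on the nonorientable slice genus $\gamma_4$.

\begin{cor}\label{cor:upsilon}
If $p$ is even, then $\big|\upsilon(K_{p,q})+\tfrac{pq}{4}\big|\le \tfrac p4$. If $p$ is odd, then
\[
\left|\upsilon(K_{p,q})-\upsilon(K)+\frac{q(p^2-1)}{4p}\right|\le\frac{p^2-1}{4p}
\qquad\text{and}\qquad
\gamma_4(K_{p,1})\ge \left|\upsilon(K)-\frac{\sigma(K)}{2}\right|-\frac{p^2-1}{2p}.
\]
\end{cor}

\subsection{Litherland's formula for $\Up$}

Since $\Up$ is insensitive to the orientation of a knot, we may assume that $w\ge 0$. Write $P_n$ for the result of adding $n$ positive full twists to $P$. Let $h(P)$ be the least genus of a connected, oriented cobordism in $[0,1]\times S^1\times D^2$ from $P$ to the $(w,1)$-cable pattern, or to a small unknot if $w=0$. Such a cobordism exists, since homotopic knots differ by crossing changes. Set $m_0:=0$ and $\|t\|:=\min\{t,2-t\}$.

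\begin{thm}\label{thm:satellite}
If $P$ is a pattern of winding number $w\ge 0$, then for every knot $K$, every $n\in\Z$ and every $t\in[0,2]$,
\[
\big|\Up_{P_n(K)}(t)-\Up_K(wt)-n\cdot m_w(t)\big|\le \big(h(P)+\max\{w-1,0\}\big)\cdot\|t\|.
\]
\end{thm}

In particular, $\frac1N\Up_{P(NK)}(t)\to\Up_K(wt)$ as $N\to\infty$, where $NK$ is the connected sum of $N$ copies of $K$. Thus the homogeneous part of Equation~\eqref{eq:lith} holds exactly for $\Up$.

\subsection{A bound from the trace of a surgery}

Let $V_s(K)$, for $s\in\Z$, denote Rasmussen's local $h$-invariants \cite{Ras}. Their Legendre transform is
\begin{equation}\label{eq:Lambda}
\Lambda_K(t):=\max_{s\in\Z}\big(-2V_s(K)-ts\big),\qquad t\in[0,2],
\end{equation}
which we also extend periodically. One always has $\Lambda_K\le\Up_K$. Borodzik and Hedden \cite{BH} showed that equality holds for connected sums of L-space knots. It fails in general, since $\Lambda_K$ is convex on $[0,2]$. Theorem~\ref{thm:cable} rests on two results about $\Lambda_K$.

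\begin{thm}\label{thm:trace}
If $P$ has winding number $w\ge 1$, and $n\ge\max\{1,2g(K)\}$, then for all $t\in[0,2]$,
\[
\Up_{P_n(K)}(t)\ge \Up_{P(O)}(t)+n\cdot m_w(t)+\Lambda_K(wt).
\]
\end{thm}

The periodicity in $wt$ comes from the lattice of $\Spin^c$ structures on the trace of $n$-surgery on $K$. Each period uses a different lift of the $\Spin^c$ structures on the boundary. Relations between surgeries on a satellite and surgeries on its companion were used earlier in \cite{CFHH} and \cite{Wu}.

The second result says that the gap between $\Lambda$ and $\Up$ can be closed by a connected sum.

\begin{thm}\label{thm:recover}
For every knot $K$ and every rational $r\in(0,2)$, there is a positive torus knot $J$ such that
\[
\Lambda_{K\#J}(r)=\Up_K(r)+\Up_J(r).
\]
\end{thm}

\subsection{The asymptotics of $V_s$ and $\nu^+$}

Theorem~\ref{thm:recover} recovers $\Up$ from the $V_s$. There is a converse for large connected sums. Recall that $\nu^+(K)=\min\{s:V_s(K)=0\}$ is a lower bound for the slice genus \cite{HomWu}, and set
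\[
\rho(K):=\max_{0<t\le 2}\frac{-\Up_K(t)}{t}.
\]

\begin{thm}\label{thm:stable}
If $K$ is a connected sum of any number of knots of genus at most $h$, then for all $s\in\Z$,
\[
0\le V_s(K)-\max_{t\in[0,2]}\frac{-\Up_K(t)-ts}{2}<h+1\qquad\text{and}\qquad 0\le\nu^+(K)-\rho(K)<2h+1 .
\]
In particular, for every knot $K$,
\[
\lim_{N\to\infty}\frac{V_0(NK)}{N}=-\frac12\min_{t}\Up_K(t)\qquad\text{and}\qquad\lim_{N\to\infty}\frac{\nu^+(NK)}{N}=\rho(K).
\]
\end{thm}

So $\nu^+$ and $\Up$ give exactly the same bound on the stable slice genus. Corollary~\ref{cor:homs} shows further that every real valued concordance homomorphism which is monotone with respect to $\nu^+$ is determined by $\Up$.

\subsection{Conventions}\label{sec:conventions}

Knots and cobordisms are smooth and oriented, and coefficients are in $\bF_2$. The reverse of the mirror of $K$ is $-K$. In $K_{p,q}$, the integer $p$ is the winding number, so that $-(K_{p,q})=(-K)_{p,-q}$. A positive full twist turns the $(p,q)$-cable pattern into the $(p,q+p)$-cable pattern.

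Given $p\ge1$ and $t\in[0,2]$, we repeatedly write
\begin{equation}\label{eq:kr}
pt=2k+r,\qquad\text{with } k\in\{0,\dots,p-1\}\text{ and } r\in[0,2].
\end{equation}
If there are two ways to do this, either may be used. Then $\Up_K(pt)=\Up_K(r)$, and the computation of $\Up_{T_{p,p+1}}$ in \cite{OSS} reads
\begin{equation}\label{eq:mp}
m_p(t)=k(k-1)+kr-\frac{p(p-1)}{2}\,t .
\end{equation}

\subsection{Organization}

Section~\ref{sec:prelim} states the results that we quote. In Section~\ref{sec:trace} we prove Theorem~\ref{thm:trace}. Section~\ref{sec:Lspace} estimates $\Up$ for cables of L-space knots, and Section~\ref{sec:recover} contains the proof of Theorem~\ref{thm:recover}. We combine these in Section~\ref{sec:proofs} to prove Theorems~\ref{thm:cable} and~\ref{thm:satellite}. Section~\ref{sec:stable} covers Theorem~\ref{thm:stable}.

\section{Preliminaries}\label{sec:prelim}

In this section we describe $\Up$ and $V_s$ in terms of the two variable knot Floer complex, and recall what we need about cobordism maps, surgeries and L-space knots.

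\subsection{The knot Floer complex}

Write $\cR=\bF_2[U,V]$ and $\cR^\infty=\bF_2[U^{\pm1},V^{\pm1}]$. Suppose $K$ is a doubly based, null-homologous knot in a rational homology sphere $Y$, and $\frs\in\Spin^c(Y)$. We write $\cC(Y,K,\frs)$ for the complex denoted $\mathcal{CFL}^-$ in \cite{ZemGr}, and $\cC^\infty$ for $\cC\otimes\cR^\infty$.

The complex $\cC$ is finitely generated and free over $\cR$, and has a bigrading $(\gr_\ws,\gr_\zs)$. The maps $U$, $V$ and $\d$ have bidegrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$. We set
\[
A=\tfrac12(\gr_\ws-\gr_\zs)\qquad\text{and}\qquad \gr_t=\gr_\ws-tA .
\]
Setting $V=1$ or $U=1$ gives $\CF^-(Y,\frs)$, graded by $\gr_\ws$ or $\gr_\zs$, respectively. We normalize $\HF^-(S^3)$ to have its generator in degree $0$.

For $K\subset S^3$ we write $\cC(K)$. Up to homotopy equivalence, it has a homogeneous basis with Alexander gradings in $[-g(K),g(K)]$. The module $H_*(\cC^\infty(K))$ is free of rank one over $\cR^\infty$, with a generator $\theta$ of bigrading $(0,0)$. The K\"unneth formula \cite[Theorem~7.1]{OSKnots} gives $\cC(K\#K')\simeq\cC(K)\otimes_\cR\cC(K')$. If $K$ is placed inside a ball in $Y$, the same formula gives
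\begin{equation}\label{eq:local}
\cC(Y,K,\frs)\simeq \CF^-(Y,\frs)\otimes_{\bF_2[UV]}\cC(K),
\end{equation}
where the Maslov grading of $\CF^-(Y,\frs)$ contributes to both $\gr_\ws$ and $\gr_\zs$.

\subsection{The invariants $\Up$ and $V_s$}

Monomials are allowed to have negative exponents. For $t\in[0,2]$, define
\[
\ord_t(U^aV^b):=(2-t)a+tb=-\gr_t(U^aV^b).
\]
Write an element $z\in\cC^\infty$ as a sum of distinct terms $\mu_i x_i$, where the $\mu_i$ are monomials and the $x_i$ belong to a basis of $\cC$. We set $\ord_t(z):=\min_i\ord_t(\mu_i)$, and $\ord_t(0):=\infty$. Since $\ord_t\ge0$ on $\cR$, no map induced by an $\cR$-linear map of the complexes $\cC$ can decrease $\ord_t$. In particular, $\ord_t$ does not depend on the basis. It is additive under tensor products.

Livingston's description of $\Up$ \cite{Liv} takes the form
\begin{equation}\label{eq:Updef}
\Up_K(t)=\max\{\ord_t(z): z\in\cC^\infty(K)\text{ is a cycle of bigrading $(0,0)$ representing }\theta\}.
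\end{equation}
There are only finitely many such cycles.

\begin{lem}\label{lem:test}
If $z\in\cC^\infty(K)$ is a homogeneous cycle which is nonzero in homology, then
\[
\Up_K(t)\ge\gr_t(z)+\ord_t(z).
\]
\end{lem}

\begin{proof}
The cycle $z$ represents $\mu\theta$ for a monomial $\mu$ with $\ord_t(\mu)=-\gr_t(z)$. Apply Equation~\eqref{eq:Updef} to $\mu^{-1}z$.
\end{proof}

We use the following properties from \cite{OSS}. The function $\Up_K$ is continuous and piecewise linear. It vanishes at $0$, and satisfies $\Up_K(t)=\Up_K(2-t)$. It is a concordance invariant, it is additive under connected sum, and $\Up_{-K}=-\Up_K$. If there is a genus $h$ cobordism from $K$ to $K'$ in $[0,1]\times S^3$, then
\begin{equation}\label{eq:genus}
|\Up_K(t)-\Up_{K'}(t)|\le h\cdot\|t\| .
\end{equation}

Let $I(K)$ be the set of monomials $\mu$ such that $\mu\theta$ is represented by a cycle in $\cC(K)$. Then
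\[
V_s(K)=\min\{a:U^aV^{a+s}\in I(K)\};
\]
see \cite[Section~10]{ZemGr}. The $V_s$ are nonnegative and non-increasing in $s$. They satisfy $V_{-s}=V_s+s$, and vanish for $s\ge g(K)$. Hence the maximum in Equation~\eqref{eq:Lambda} is attained with $|s|\le g(K)$, and $\Lambda_K(0)=\Lambda_K(2)=0$. Furthermore,
\begin{equation}\label{eq:LleU}
\Lambda_K(t)=\max_{\mu\in I(K)}\big(-\ord_t(\mu)\big)\le\Up_K(t),
\end{equation}
where the inequality follows from Lemma~\ref{lem:test}.

\subsection{Link cobordisms and surgeries}

The link cobordism maps are constructed in \cite{ZemTQFT}. We need them only for an annulus decorated by two arcs running from one end to the other.

\begin{thm}[{\cite[Theorems~1.4 and~9.9(2)]{ZemGr}}]\label{thm:Zemke}
Suppose $(W,\Sigma)\colon(Y_1,K_1)\to(Y_2,K_2)$ is a cobordism between null-homologous knots in rational homology spheres, where $\Sigma$ is an annulus and $b_1(W)=b_2^+(W)=0$. Each $\frs\in\Spin^c(W)$ gives a homogeneous, $\cR$-linear chain map
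\[
F_\frs\colon\cC(Y_1,K_1,\frs|_{Y_1})\to\cC(Y_2,K_2,\frs|_{Y_2})
\]
which induces an isomorphism on the homology of $\cC^\infty$. It changes $\gr_t$ by
\[
\frac{c_1(\frs)^2-2\chi(W)-3\sigma(W)}{4}-t\cdot\frac{\langle c_1(\frs),[\hat\Sigma]\rangle-[\hat\Sigma]\cdot[\hat\Sigma]}{2},
\]
where $\hat\Sigma$ is obtained by capping off $\Sigma$ with Seifert surfaces.
\end{thm}

For $n>0$, let $X$ be the 2-handle cobordism from $S^3$ to $S^3_n(K)$, and let $E$ generate $H_2(X;\Z)$. Write $[i]$ for the restriction to $S^3_n(K)$ of any $\frs\in\Spin^c(X)$ with $\langle c_1(\frs),E\rangle\equiv 2i-n\pmod{2n}$. By \cite[Proposition~1.6]{NW}, for $0\le i\le n/2$ we have
\begin{equation}\label{eq:NW}
d(S^3_n(K),[i])=\frac{(n-2i)^2-n}{4n}-2V_i(K).
\end{equation}
Both sides are unchanged when $i$ is replaced by $-i$: the left side by conjugation symmetry, and the right side since $V_{-i}=V_i+i$. So Equation~\eqref{eq:NW} holds whenever $|i|\le n/2$.

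\subsection{L-space knots}

Suppose $J$ is an L-space knot of genus $g$. We include the unknot. Normalize $\Delta_J(x)$ to be a polynomial with constant term $1$. Then $\Delta_J(x)/(1-x)=\sum_{s\in S_J}x^s$, for a set $S_J\subseteq\Z_{\ge0}$ whose complement in $\Z_{\ge 0}$ has $g$ elements. For $y\in\Z$, define
\[
\Gamma_J(y):=\#\{s\in S_J:s<y\},\qquad\text{so that}\qquad\Gamma_J(y)\ge\max\{0,y-g\}.
\]

The complex $\cC(J)$ is a staircase \cite{OSLens}. That is, it is the cone of an injection $\cR^\ell\to\cR^{\ell+1}$ whose cokernel is the ideal of $\cR$ spanned by $I(J)$. The projection to this ideal sends $\theta$ to $1$ once the variables are inverted. By \cite{BL} and \cite{BH}, $V_s(J)=\Gamma_J(g-s)$ and $\Up_J=\Lambda_J$. In other words,
\begin{equation}\label{eq:Lspace}
I(J)=\{U^aV^b:a\ge\Gamma_J(g+a-b)\}\qquad\text{and}\qquad\Up_J(t)=\max_{y\in\Z}\big(-2\Gamma_J(y)-t(g-y)\big).
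\end{equation}

If $q>0$ and $q\ge p(2g-1)$, then $J_{p,q}$ is an L-space knot \cite[Theorem~1.10]{Hed}, of genus $pg+\frac12(p-1)(q-1)$. The cabling formula for the Alexander polynomial gives
\[
\frac{\Delta_{J_{p,q}}(x)}{1-x}=\frac{\Delta_J(x^p)}{1-x^p}\cdot\big(1+x^q+\cdots+x^{(p-1)q}\big),
\]
and therefore
\begin{equation}\label{eq:Gammacable}
\Gamma_{J_{p,q}}(y)=\sum_{i=0}^{p-1}\Gamma_J\left(\left\lceil\frac{y-iq}{p}\right\rceil\right).
\end{equation}

\section{Traces of surgeries and a bound on $\Up$}\label{sec:trace}

In this section we prove Theorem~\ref{thm:trace}. We begin with the cobordism.

\begin{lem}\label{lem:cob}
Suppose $P$ has winding number $w$, and $n>0$. Let $W$ be the 2-handle cobordism $X$ with its orientation reversed, viewed as a cobordism from $Y=S^3_n(K)$ to $S^3$. There is an annulus $\Sigma\subset W$ from a copy of $P(O)$ inside a ball in $Y$ to $P_n(K)\subset S^3$. It satisfies $[\hat\Sigma]=wE$, for a generator $E$ of $H_2(W;\Z)$ with $E\cdot E=-n$.
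\end{lem}

\begin{proof}
Let $M$ be the exterior of $K$. Let $\lambda$ be an $n$-framed longitude on a torus in the interior of $M$ which is parallel to $\d M$. Frame $\lambda$ using this torus, and place $P$ in a neighborhood of $\lambda$ using that framing.

In $S^3$, the framed curve $\lambda$ is isotopic to $K$ with framing $n$, so we obtain $P_n(K)$. In $Y$, the curve $\lambda$ bounds a disk which induces the same framing as the torus, so we obtain a copy of $P(O)$ in a ball. The cobordism $W$ contains $[0,1]\times M$, and we set $\Sigma=[0,1]\times P$.

Capping off $[0,1]\times\lambda$ with the disk in $Y$ and a Seifert surface in $S^3$ gives a generator $E$. It has square $n$ in $X$, and hence square $-n$ in $W$. Since $P$ is homologous to $w\lambda$ near $\lambda$, and $H_2(Y;\Z)=0$, we have $[\hat\Sigma]=wE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Fix $t$, and write $wt=2k+r$ as in Equation~\eqref{eq:kr}. Since $n\ge 2g(K)$, there is an integer $i$ with $|i|\le n/2$ and $\Lambda_K(r)=-2V_i(K)-ri$. Let $(W,\Sigma)$ be as in Lemma~\ref{lem:cob}, and let $\frs\in\Spin^c(W)$ be determined by
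\[
c:=\langle c_1(\frs),E\rangle=2i-n(2k+1).
\]
Then $\frs|_Y=[i]$ and $c_1(\frs)^2=-c^2/n$. As $\chi(W)=1$ and $\sigma(W)=-1$, the map $F_\frs$ of Theorem~\ref{thm:Zemke} changes $\gr_t$ by
\[
\delta:=\frac{n-c^2}{4n}-t\cdot\frac{wc+nw^2}{2}.
\]

Pick a cycle $x\in\CF^-(Y,[i])$ of degree $d(Y,[i])$ whose homology class is non-torsion. Pick a cycle $z\in\cC^\infty(P(O))$ which attains the maximum in Equation~\eqref{eq:Updef}. By Equation~\eqref{eq:local}, $x\otimes z$ is a homogeneous cycle in $\cC^\infty(Y,P(O),[i])$. It is nonzero in homology, and
\[
\gr_t(x\otimes z)=d(Y,[i])\qquad\text{and}\qquad\ord_t(x\otimes z)\ge\Up_{P(O)}(t).
\]
The map $F_\frs$ does not decrease $\ord_t$, and $F_\frs(x\otimes z)$ is nonzero in homology. Lemma~\ref{lem:test} now gives
\[
\Up_{P_n(K)}(t)\ge\Up_{P(O)}(t)+d(Y,[i])+\delta .
\]
Using Equation~\eqref{eq:NW}, and then Equation~\eqref{eq:mp}, we compute
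\begin{align*}
d(Y,[i])+\delta&=-2V_i(K)+\frac{(n-2i)^2-c^2}{4n}-t\cdot\frac{wc+nw^2}{2}\\
&=-2V_i(K)+2ki-nk(k+1)-wti+nkwt-\frac{nw(w-1)}{2}\,t\\
&=-2V_i(K)-ri+n\left(k(k-1)+kr-\frac{w(w-1)}{2}\,t\right)\\
&=\Lambda_K(r)+n\cdot m_w(t).\qedhere
\end{align*}
\end{proof}

\section{Cables of L-space knots}\label{sec:Lspace}

In this section we give a formula for $\Theta_{p,q}$, and prove the upper bound of Theorem~\ref{thm:cable} when $q>0$ and both the companion and its cable are L-space knots as above. Computations of this kind appear in \cite{Tange}. We include a proof of the form that we need.

Fix coprime integers $p\ge1$ and $q$. Fix $t\in[0,2]$, and write $pt=2k+r$ as in Equation~\eqref{eq:kr}. For $y\in\Z$, set $x_i(y):=\lceil(y-iq)/p\rceil$, and define
\[
\varphi_q(y):=-2\sum_{i=0}^{k-1}x_i(y)-r\,x_k(y)-t\left(\frac{(p-1)(q-1)}{2}-y\right).
\]

\begin{lem}\label{lem:cableL}
The function $\Theta_{p,q}$ of Equation~\eqref{eq:Theta} is well defined, and $\Theta_{p,q}(t)=\max_y\varphi_q(y)$. Furthermore:
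\begin{enumerate}
\item\label{L1} $\Theta_{p,q+p}(t)=\Theta_{p,q}(t)+m_p(t)$.
\item\label{L2} $\Theta_{p,q}(t)\le\frac{q-1}{p}\cdot m_p(t)$.
\item\label{L3} If $J$ is an L-space knot, $q>0$ and $q\ge p(2g(J)-1)$, then $\Up_{J_{p,q}}(t)\le\Up_J(r)+\Theta_{p,q}(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove the three claims with $\Phi_q:=\max_y\varphi_q(y)$ in place of $\Theta_{p,q}(t)$, and identify the two quantities at the end.

Let $e_i\in\{0,\dots,p-1\}$ be the residue of $iq-y$ modulo $p$, so that $x_i(y)=(y-iq+e_i)/p$. Substitute this into $\varphi_q$. The terms linear in $y$ cancel, and Equation~\eqref{eq:mp} gives
\begin{equation}\label{eq:phi}
\varphi_q(y)=\frac qp\cdot m_p(t)+\frac{p-1}{2}\,t-\frac1p\left(2\sum_{i=0}^{k-1}e_i+re_k\right).
\end{equation}
The $e_i$ depend only on $y$ and $q$ modulo $p$. Hence $\varphi_q$ has period $p$, and Claim~\eqref{L1} holds.

The nonnegative integers $e_0,\dots,e_k$ are distinct, and $0\le r\le2$. So the expression in parentheses in Equation~\eqref{eq:phi} is at least
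\[
2\big(0+1+\cdots+(k-1)\big)+rk=m_p(t)+\frac{p(p-1)}{2}\,t .
\]
This proves Claim~\eqref{L2}.

For Claim~\eqref{L3}, write $g=g(J)$. We combine Equations~\eqref{eq:Lspace} and~\eqref{eq:Gammacable}, and replace $y$ by $y+pg$, to get
\begin{equation}\label{eq:Upcable}
\Up_{J_{p,q}}(t)=\max_{y\in\Z}\left(-2\sum_{i=0}^{p-1}\Gamma_J\big(g+x_i(y)\big)-t\left(\frac{(p-1)(q-1)}{2}-y\right)\right).
\end{equation}
For $i<k$ we use $\Gamma_J(g+x_i)\ge x_i$. For $i>k$ we use $\Gamma_J(g+x_i)\ge0$. For $i=k$, Equation~\eqref{eq:Lspace} gives $-2\Gamma_J(g+x_k)\le\Up_J(r)-rx_k$. Hence the expression being maximized is at most $\Up_J(r)+\varphi_q(y)$, proving Claim~\eqref{L3}.

Finally, take $J=O$ and $q>0$, so that $g=0$ and $\Gamma_J(x)=\max\{0,x\}$. If $kq-p<y\le kq$, then $x_i\ge0$ for $i<k$, while $x_k=0$ and $x_i\le0$ for $i>k$. For these $y$, the expression in Equation~\eqref{eq:Upcable} equals $\varphi_q(y)$. They fill out a period of $\varphi_q$, so $\Up_{T_{p,q}}(t)=\Phi_q$. Together with Claim~\eqref{L1}, this shows that the right side of Equation~\eqref{eq:Theta} equals $\Phi_q$ for every $q$ and every allowed $n$.
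\end{proof}

\section{Recovering $\Up$ from the local $h$-invariants}\label{sec:recover}

In this section we prove Theorem~\ref{thm:recover}. We choose the torus knot so that a long stretch of its staircase is the best lattice approximation to a level line of $\ord_r$.

Write $r=2j/m$, where $0<j<m$ are coprime, and define
\[
\ell(U^aV^b):=(m-j)a+jb=\frac m2\cdot\ord_r(U^aV^b).
\]
The function $\ell$ takes every integer value. On each of its level sets, $a-b$ runs through a full residue class modulo $m$.

\begin{lem}\label{lem:window}
Suppose $q>m$ and $jq\equiv1\pmod m$. Let $J=T_{m,q}$ and $g=g(J)$. There is an integer $L$ such that $\Up_J(r)=-2L/m$, and such that $I(J)$ contains every monomial $U^aV^b$ satisfying
\[
\ell(U^aV^b)\ge L\qquad\text{and}\qquad(j-1)q\le g+a-b\le jq .
\]
\end{lem}

\begin{proof}
By Equation~\eqref{eq:Gammacable}, applied to the unknot,
\[
\Gamma_J(y)=\sum_{i=0}^{m-1}\max\left\{0,\left\lceil\frac{y-iq}{m}\right\rceil\right\}\ge\sum_{i=0}^{j-1}\left\lceil\frac{y-iq}{m}\right\rceil=:\gamma(y),
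\]
with equality when $(j-1)q\le y\le jq$.

The difference $\gamma(y+1)-\gamma(y)$ is $1$ if $y\equiv iq\pmod m$ for some $0\le i<j$, and is $0$ otherwise. Since $jq\equiv1$, the first case occurs exactly when the residue of $jy$ modulo $m$ lies in $\{0,\dots,j-1\}$. The function $\lfloor j(y-1)/m\rfloor$ has the same successive differences. Therefore $\gamma(y)=\lceil(jy+c)/m\rceil$ for some integer $c$.

Set $L=jg+c$. Then $a\ge\gamma(g+a-b)$ if and only if $\ell(U^aV^b)\ge L$. By Equation~\eqref{eq:Lspace}, every monomial in $I(J)$ has $\ell\ge L$, and the converse holds when $(j-1)q\le g+a-b\le jq$. Since $q>m$, this range contains a monomial with $\ell=L$. Hence $\Up_J(r)=\Lambda_J(r)=-2L/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recover}]
Let $z=\sum_i U^{a_i}V^{b_i}x_i\in\cC^\infty(K)$ be a cycle representing $\theta$ with $\ord_r(z)=\Up_K(r)$. Set
\[
\ell_0=\min_i\ell(U^{a_i}V^{b_i})=\frac m2\cdot\Up_K(r)\qquad\text{and}\qquad D=\max_i|a_i-b_i| .
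\]
Choose $q>m+2D$ with $jq\equiv1\pmod m$, and let $J$, $g$ and $L$ be as in Lemma~\ref{lem:window}. The interval $[(j-1)q+D,\,jq-D]$ has length greater than $m$. So there is a monomial $\mu=U^aV^b$ with $\ell(\mu)=L-\ell_0$ for which $g+a-b$ lies in this interval. By Lemma~\ref{lem:window}, each $\mu\cdot U^{a_i}V^{b_i}$ lies in $I(J)$. Thus $\mu z$ is a cycle in the subcomplex $I(J)\cdot\cC(K)$ of $\cC(K)$.

Since $\cC(K)$ is free, $\cC(K)\otimes\cC(J)$ is the cone of an injective chain map with cokernel $I(J)\cdot\cC(K)$. The projection
\[
\cC(K)\otimes\cC(J)\to I(J)\cdot\cC(K)
\]
is therefore a quasi-isomorphism. After inverting $U$ and $V$, it sends $\theta\otimes\theta$ to $\theta$. It follows that the class of $\mu z$ lifts to a cycle in $\cC(K\#J)$ representing $\mu\theta$, so $\mu\in I(K\#J)$. By Equation~\eqref{eq:LleU},
\[
\Lambda_{K\#J}(r)\ge-\frac2m(L-\ell_0)=\Up_J(r)+\Up_K(r).
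\]
The opposite inequality follows from Equation~\eqref{eq:LleU} and the additivity of $\Up$.
\end{proof}

\section{Proofs of the satellite inequalities}\label{sec:proofs}

In this section we prove Theorems~\ref{thm:cable} and~\ref{thm:satellite}. Theorem~\ref{thm:trace} has two defects: it requires many twists, and it involves $\Lambda$ rather than $\Up$. We remove both by changing the pattern. The device of tying a knot into a pattern is standard; compare \cite{HomComplex}.

\begin{prop}\label{prop:key}
Suppose $P$ has winding number $w\ge1$, and $K$ and $J$ are knots. If $n\ge\max\{1,2g(K\#J)\}$, then
\[
\Up_{P(K)}(t)\ge\Up_{P_{-n}(-J)}(t)+n\cdot m_w(t)+\Lambda_{K\#J}(wt).
\]
\end{prop}

\begin{proof}
Let $Q$ be the satellite, with pattern $P_{-n}$, of the connected sum of $-J$ with the core of $S^1\times D^2$. This is a pattern of winding number $w$. It satisfies $Q(O)=P_{-n}(-J)$, and $Q_n(K')=P(K'\#-J)$ for every knot $K'$. In particular, $Q_n(K\#J)$ is concordant to $P(K)$. Apply Theorem~\ref{thm:trace} to the pattern $Q$ and the companion $K\#J$.
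\end{proof}

\subsection{Cables}

\begin{proof}[Proof of Theorem~\ref{thm:cable}]
We first prove the lower bound. Write $pt=2k+r$ as in Equation~\eqref{eq:kr}. By continuity, we may assume that $t$ is rational and $0<r<2$. By Theorem~\ref{thm:recover}, there is a positive torus knot $J$ with
\[
\Lambda_{K\#J}(r)=\Up_K(r)+\Up_J(r).
\]
Choose $n\ge\max\{1,2g(K\#J)\}$ so large that $np-q\ge p(2g(J)-1)$.

Let $P$ be the $(p,q)$-cable pattern. Then $P_{-n}(-J)=(-J)_{p,q-np}=-(J_{p,np-q})$. Claims~\eqref{L3} and~\eqref{L1} of Lemma~\ref{lem:cableL} give
\[
\Up_{P_{-n}(-J)}(t)\ge-\Up_J(r)-\Theta_{p,np-q}(t)=-\Up_J(r)-\Theta_{p,-q}(t)-n\cdot m_p(t).
\]
When we substitute these two formulas into Proposition~\ref{prop:key}, the terms involving $J$ and $n$ cancel. We are left with
\[
\Up_{K_{p,q}}(t)\ge\Up_K(r)-\Theta_{p,-q}(t).
\]

The upper bound is the lower bound for the knot $(-K)_{p,-q}=-(K_{p,q})$. Equation~\eqref{eq:simple} follows from Claim~\eqref{L2} of Lemma~\ref{lem:cableL}, applied to $q$ and to $-q$.
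\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:upsilon}]
If $p$ is even, then $m_p(1)=-p^2/4$ and $\Up_K(p)=0$. If $p$ is odd, then $m_p(1)=-(p^2-1)/4$ and $\Up_K(p)=\upsilon(K)$. The estimates for $\upsilon$ are therefore Equation~\eqref{eq:simple} at $t=1$. For odd $p$, we have $\sigma(K_{p,1})=\sigma(K)$ by \cite{Lith}. The last claim then follows from the bound $\gamma_4\ge|\upsilon-\sigma/2|$ of \cite{OSSUnor}.
\end{proof}

\subsection{General patterns}

\begin{proof}[Proof of Theorem~\ref{thm:satellite}]
Embed a cobordism realizing $h(P)$ in $[0,1]\times S^3$, using the $n$-framing of $K$. If $w=0$, this is a cobordism from $P_n(K)$ to the unknot, and the claim follows from Equation~\eqref{eq:genus}.

If $w\ge1$, it is a cobordism from $P_n(K)$ to $K_{w,nw+1}$. So the $\Up$ invariants of these two knots differ by at most $h(P)\cdot\|t\|$. By Equation~\eqref{eq:simple},
\[
\frac2w\cdot m_w(t)\le\Up_{K_{w,nw+1}}(t)-\Up_K(wt)-n\cdot m_w(t)\le0 .
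\]
Finally, $T_{w,w+1}$ has genus $w(w-1)/2$, so $\frac2w|m_w(t)|\le(w-1)\|t\|$ by Equation~\eqref{eq:genus}.
\end{proof}

\subsection{Cases of equality}

The following extends Tange's formula for large cables of L-space knots \cite{Tange}.

\begin{cor}\label{cor:exact}
Suppose $p\ge2$, $q>2p\cdot g(K)$ and $\Lambda_K(pt)=\Up_K(pt)$. Then
\[
\Up_{K_{p,q}}(t)=\Up_K(pt)+\Up_{T_{p,q}}(t).
\]
The last hypothesis holds for all $t$ if $K$ is a connected sum of L-space knots.
\end{cor}

\begin{proof}
We may assume that $K$ is nontrivial. Write $q=q_0+np$ with $0<q_0<p$, so that $n\ge2g(K)$. Theorem~\ref{thm:trace}, applied to the $(p,q_0)$-cable pattern, gives
\[
\Up_{K_{p,q}}(t)\ge\Up_{T_{p,q_0}}(t)+n\cdot m_p(t)+\Lambda_K(pt)=\Up_{T_{p,q}}(t)+\Up_K(pt).
\]
Theorem~\ref{thm:cable} gives the opposite inequality. The final claim is the result of \cite{BH} quoted in the introduction.
\end{proof}

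\begin{example}
The lower bound of Theorem~\ref{thm:cable} can be attained for positive $q$, and outside the range of Equation~\eqref{eq:chen}. Take $K=T_{2,3}$, $(p,q)=(3,4)$ and $t=1$. Then
\[
\Up_K(3)=-1,\qquad\Theta_{3,4}(1)=-2\qquad\text{and}\qquad\Theta_{3,-4}(1)=\Up_{T_{3,2}}(1)-2m_3(1)=3 .
\]
So the theorem gives $-4\le\upsilon(K_{3,4})\le-3$. The cable is an L-space knot of genus $6$, and the gaps of $S_{K_{3,4}}$ are $1,2,3,5,7,11$. Equation~\eqref{eq:Lspace} gives $\upsilon(K_{3,4})=-4$. This also shows that Corollary~\ref{cor:exact} needs some hypothesis on $q$.
\end{example}

\section{The asymptotics of $V_s$ and $\nu^+$}\label{sec:stable}

In this section we prove Theorem~\ref{thm:stable}. The task is to assemble the optimal cycles for the various $t$ into a single cycle of $\cC(K)$. The chains which connect optimal cycles for neighboring values of $t$ are the ones studied by Kim and Livingston \cite{KL}. The statement we prove is an analogue of the Brian\c con--Skoda theorem for monomial ideals.

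\subsection{Bounding and gluing cycles}

\begin{lem}\label{lem:bound}
If $t\in[0,2]$ and $z\in\cC^\infty(K)$ is a boundary, then $z=\d y$ for some $y$ with
\[
\ord_t(y)\ge\ord_t(z)-2g(K)\cdot\|t\| .
\]
\end{lem}

\begin{proof}
Use a basis of $\cC(K)$ with Alexander gradings in $[-g,g]$, where $g=g(K)$. The part of $\cC(K)[V^{-1}]$ in Alexander grading zero is $\CF^-(S^3)\simeq\bF_2[UV]$, and the other Alexander gradings are its translates by powers of $V$. So there is a bigraded homotopy equivalence $f\colon\cC(K)[V^{-1}]\to\bF_2[U,V^{\pm1}]$ over $\bF_2[U,V^{\pm1}]$, with a homotopy inverse $e$ and a homotopy $H$ satisfying
\[
\id+e\circ f=\d H+H\d .
\]

The map $H$ preserves the Alexander grading. Hence each of its nonzero matrix entries is a monomial $U^aV^b$ with $a\ge0$ and $b-a\ge-2g$, and so has $\ord_t\ge-2gt$.

Extend these maps to $\cC^\infty(K)$. Since $z$ is a boundary and the target of $f$ has zero differential, $f(z)=0$. Thus $z=\d H(z)$, and $\ord_t(H(z))\ge\ord_t(z)-2gt$. Exchanging the roles of $U$ and $V$ gives a chain with loss at most $2g(2-t)$. We take the better of the two.
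\end{proof}

Write $\cC_t\subseteq\cC^\infty(K)$ for the subcomplex of elements with $\ord_t\ge0$. Note that $\cC_0\cap\cC_2=\cC(K)$.

\begin{lem}\label{lem:glue}
Suppose $0=t_0<\cdots<t_l=2$. Suppose we are given cycles $z_k\in\cC_{t_{k-1}}\cap\cC_{t_k}$ for $1\le k\le l$, and chains $y_k\in\cC_{t_k}$ with $\d y_k=z_k+z_{k+1}$ for $1\le k<l$. Then $z_1$ is homologous to a cycle in $\cC(K)$.
\end{lem}

\begin{proof}
We induct on $l$, the case $l=1$ being immediate. On monomials, $\ord_{t_1}$ is a convex combination of $\ord_{t_0}$ and $\ord_{t_2}$. So each term of $y_1$ lies in $\cC_{t_0}$ or in $\cC_{t_2}$, and we may write $y_1=y'+y''$ with $y'\in\cC_{t_0}$ and $y''\in\cC_{t_2}$. The cycle
\[
z:=z_1+\d y'=z_2+\d y''
\]
lies in $\cC_{t_0}\cap\cC_{t_2}$. If $l\ge3$, then $z+z_3=\d(y_2+y'')$, and $y_2+y''\in\cC_{t_2}$. We may therefore delete $t_1$, replace the pair $z_1,z_2$ by $z$, and replace $y_2$ by $y_2+y''$.
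\end{proof}

\begin{prop}\label{prop:skoda}
Suppose $K=K_1\#\cdots\#K_N$, with $g(K_i)\le h$ for all $i$. If $\mu$ is a monomial such that
\[
\ord_t(\mu)+\Up_K(t)\ge2h\cdot\|t\|\qquad\text{for all }t\in[0,2],
\]
then $\mu\in I(K)$.
\end{prop}

\begin{proof}
For each $i$, Equation~\eqref{eq:Updef} expresses $\Up_{K_i}$ as the maximum of finitely many piecewise linear functions. So we can choose $0=t_0<\cdots<t_l=2$, and cycles $z_k^i\in\cC^\infty(K_i)$ representing $\theta$, such that $\ord_t(z^i_k)=\Up_{K_i}(t)$ for all $t\in[t_{k-1},t_k]$. By Lemma~\ref{lem:bound}, there are chains $y_k^i$ with
\[
\d y_k^i=z_k^i+z_{k+1}^i\qquad\text{and}\qquad\ord_{t_k}(y_k^i)\ge\Up_{K_i}(t_k)-2h\cdot\|t_k\| .
\]
In $\cC^\infty(K_1)\otimes\cdots\otimes\cC^\infty(K_N)$, define
\[
z_k:=\mu\cdot z_k^1\otimes\cdots\otimes z_k^N\qquad\text{and}\qquad
y_k:=\mu\cdot\sum_{i=1}^N z_k^1\otimes\cdots\otimes z_k^{i-1}\otimes y_k^i\otimes z_{k+1}^{i+1}\otimes\cdots\otimes z_{k+1}^N .
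\]
The sum for $\d y_k$ telescopes to $z_k+z_{k+1}$. Each summand of $y_k$ contains only one factor $y_k^i$, so
\[
\ord_{t_k}(y_k)\ge\ord_{t_k}(\mu)+\Up_K(t_k)-2h\cdot\|t_k\|\ge0 .
\]
Similarly, $z_k\in\cC_{t_{k-1}}\cap\cC_{t_k}$. Each $z_k$ represents $\mu\theta$, so Lemma~\ref{lem:glue} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Note that $\ord_t(U^aV^{a+s})=2a+ts$. By Equation~\eqref{eq:LleU}, we have $2V_s(K)\ge-\Up_K(t)-ts$ for all $t$. This gives the lower bound for $V_s(K)$. Taking $s=\nu^+(K)$ gives $\nu^+(K)\ge\rho(K)$.

Since $\|t\|\le1$, Proposition~\ref{prop:skoda} shows that $U^aV^{a+s}\in I(K)$ for every integer
\[
a\ge h+\max_{t\in[0,2]}\frac{-\Up_K(t)-ts}{2}.
\]
Since $\|t\|\le t$, it also shows that $V^s\in I(K)$ for every integer $s\ge\rho(K)+2h$. These give the upper bounds. The limits follow by applying the bounds to $NK$ with $h=g(K)$.
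\end{proof}

\subsection{Monotone concordance homomorphisms}

Call a homomorphism $\phi$ from the smooth concordance group to $\R$ \emph{monotone} if $\phi(K)\le0$ whenever $\nu^+(K)=0$. Examples are $\tau$ and the maps $K\mapsto-\Up_K(t)$.

\begin{cor}\label{cor:homs}
If $\phi$ is monotone, then $\phi(K)\le\rho(K)\cdot\phi(T_{2,3})$ for every knot $K$. In particular, $\phi(K)$ depends only on the function $\Up_K$.
\end{cor}

\begin{proof}
Let $h=\max\{1,g(K)\}$. For $N\ge1$, set
\[
M=\lceil N\rho(K)\rceil+2h\qquad\text{and}\qquad K'=NK\#M(-T_{2,3}).
\]
By the symmetry of $\Up$, we have $\Up_K(t)\ge-\rho(K)\|t\|$. Since $\Up_{-T_{2,3}}(t)=\|t\|$, it follows that $\Up_{K'}(t)\ge2h\|t\|$. By Proposition~\ref{prop:skoda}, $1\in I(K')$, so $\nu^+(K')=0$. Hence $N\phi(K)\le M\phi(T_{2,3})$. Dividing by $N$ and letting $N\to\infty$ gives the inequality.

If $\Up_K=0$, then $\rho(K)=\rho(-K)=0$, and so $\phi(K)=0$. Since $\phi$ and $\Up$ are both homomorphisms, the last claim follows.
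\end{proof}

\end{document}
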